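\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbJ}{\mathbb{J}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mbc}{\mathbf{c}}
\newcommand{\mbD}{\mathbf{D}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\Mo}{M_{\circ}}
\DeclareMathOperator{\G}{G}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}

\begin{document}

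\title[Closed almost Einstein $(2,3,5)$ distributions]{Almost Einstein $(2,3,5)$ distributions\\ on closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C18, 53C24, 53C25, 53C29, 58A30}
\keywords{$(2,3,5)$ distributions, almost Einstein, conformal holonomy, rigidity, hyperbolic $3$-manifolds}

\begin{abstract}
We study nonflat $(2,3,5)$ distributions on closed $5$-manifolds whose Nurowski conformal structure admits an almost Einstein scale. For positive Einstein constant we classify them: the scale has no zeros, the manifold is the unit tangent bundle of a closed hyperbolic $3$-manifold, and the integral curves of the distribution are the curves of unit torsion. For Einstein constant zero, the Cartan quartic has a triple root everywhere; if the scale has no zeros, then near each nonflat point the distribution is that of a Monge equation $z' = (y'')^2 + f(x) y^2$. For negative Einstein constant, the conformal flow determined by the scale is relatively compact, so the manifold admits a locally free circle action. In this last case the flat model is not rigid: we construct a family of nonflat examples on $S^2 \times S^3$.

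None of the rigidity results assumes analyticity, homogeneity or geodesic completeness.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A $2$-plane distribution $\mbD$ on a $5$-manifold $M$ is a \textit{$(2,3,5)$ distribution} if $[\mbD,\mbD]$ has rank $3$ and $[\mbD,[\mbD,\mbD]] = TM$. Cartan \cite{Cartan} attached to it a field of binary quartics $A \in \Gamma(\bigodot^4 \mbD^*)$. This field vanishes identically iff $\mbD$ is \textit{flat}, that is, locally isomorphic to the $\G_2$-invariant distribution on $S^2 \times S^3$. The multiplicities of the complex roots of $A$ at a point form the \textit{root type} there. Nurowski \cite{Nurowski} showed that $\mbD$ determines a conformal structure $\mbc_{\mbD}$ of signature $(2,3)$. Throughout, manifolds are connected, all data are smooth, and $\mbD$ is oriented.

Sagerschnig and Willse \cite{SWgeometry, SWoperator} studied when $\mbc_{\mbD}$ contains an Einstein metric. They found a second-order operator $\Theta_0$ on the line bundle $\mcE[1] = \bigwedge^2 \mbD$ whose kernel consists exactly of the \textit{almost Einstein scales} of $\mbc_{\mbD}$. A nonzero $\sigma \in \ker \Theta_0$ determines an Einstein metric in $\mbc_{\mbD}$ away from its zero locus. We call $\sigma$ \textit{positive}, \textit{null} or \textit{negative} according to the sign of the Einstein constant. The conformal holonomy then reduces to $\SL(3,\bbR)$, $\SL(2,\bbR) \ltimes P_+$ or $\SU(1,2)$, respectively. The scale also determines a conformal Killing field $\xi$ that does not preserve $\mbD$; we call its flow the \textit{Reeb flow} of $\sigma$.

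Locally, such structures are plentiful. Those with nonzero Einstein constant come from arbitrary K\"ahler--Einstein or para-K\"ahler--Einstein metrics of signature $(2,2)$ \cite{SWgeometry}. It was asked in \cite{SWoperator} whether the root types $[2,1,1]$ and $[1,1,1,1]$ occur, and the work of Bor, Makhmali and Nurowski \cite{BMN} shows that every root type occurs locally with a positive scale. In this article we ask which almost Einstein $(2,3,5)$ distributions exist on \textit{closed} manifolds. The Einstein metrics are indefinite, need not be complete, and are singular along the zero locus of $\sigma$. Nevertheless, the answer is very restrictive.

Let $N$ be an oriented hyperbolic $3$-manifold, with unit tangent bundle $SN$ and cross product $\times$. Define $\mbD_N \subset T(SN)$ by declaring a curve $(x(t), v(t))$ to be tangent to $\mbD_N$ iff
\begin{equation}\label{equation:unit-torsion}
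	\dot x \perp v \qquad \textrm{and} \qquad \nabla_{\dot x} v = v \times \dot x .
\end{equation}
In other words, $x$ is a curve of unit torsion and $v$ is its binormal.

\begin{theorem}\label{theorem:positive}
A nonflat $(2,3,5)$ distribution $\mbD$ on a closed manifold $M$ admits a positive almost Einstein scale iff $(M,\mbD)$ is isomorphic to $(SN, \mbD_N)$ for some closed oriented hyperbolic $3$-manifold $N$. In that case the scale vanishes nowhere, and the isomorphism can be chosen to carry the Reeb flow to the geodesic flow.
\end{theorem}

By Mostow rigidity, $N$ is determined up to orientation by $\pi_1(M)$. So although the local moduli are infinite-dimensional, a closed manifold carries at most two such distributions up to diffeomorphism.

\begin{theorem}\label{theorem:null}
Let $\mbD$ be a $(2,3,5)$ distribution on a closed manifold, and let $\sigma$ be a null almost Einstein scale.
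\begin{enumerate}
\item At each point, $A$ vanishes or has a root of multiplicity at least $3$.
\item If $\sigma$ vanishes nowhere, then near each point where $A \neq 0$ the distribution is isomorphic to that of a Monge equation
\begin{equation}\label{equation:Monge}
	z' = (y'')^2 + f(x) y^2 .
\end{equation}
In particular the root type there is $[4]$, and locally $\Theta_0$ has a second, independent solution.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{theorem:negative}
Let $\mbD$ be a nonflat $(2,3,5)$ distribution on a closed manifold $M$, and let $\sigma$ be a negative almost Einstein scale. Then there is a point at which $A$ is nonzero and has no root of multiplicity $3$ or more. The closure of the Reeb flow in the conformal group of $\mbc_{\mbD}$ is a compact torus, and $M$ admits a locally free circle action. Either $\mbD$ has a circle of symmetries, or the Reeb flow is periodic and $\{\sigma \neq 0\}$ is a Seifert bundle over a K\"ahler--Einstein orbifold of signature $(2,2)$.
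\end{theorem}

Theorem \ref{theorem:positive} has no counterpart for negative scales:

\begin{theorem}\label{theorem:examples}
There is a family $\mbD_c$, $c > -1$, of real-analytic $(2,3,5)$ distributions on $S^2 \times S^3$, each with a negative almost Einstein scale that vanishes along $S^1 \times S^3$, such that $\mbD_c$ is flat iff $c = 0$.
\end{theorem}

We record some consequences and prove them at once. The last one addresses the question about root types on closed manifolds.

\begin{corollary}
Let $M$ be a closed oriented $5$-manifold.
\begin{enumerate}
\item If a conformal structure of signature $(2,3)$ on $M$ has conformal holonomy in $\SL(3,\bbR) < \G_2$, then it is conformally flat or isomorphic to $(SN, \mbc_{\mbD_N})$ for a closed hyperbolic $3$-manifold $N$.
\item If $\pi_1(M)$ is finite, then every $(2,3,5)$ distribution on $M$ with a positive almost Einstein scale is flat.
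\item If a $(2,3,5)$ distribution on $M$ has root type $[2,1,1]$ or $[1,1,1,1]$ at some point, then each of its nonzero almost Einstein scales is negative. If moreover $M$ admits no locally free circle action, then $\ker \Theta_0 = 0$.
\end{enumerate}
\end{corollary}

\begin{proof}
A conformal structure as in (1) is induced by a $(2,3,5)$ distribution with a positive almost Einstein scale \cite[Proposition A]{SWgeometry}, so Theorem \ref{theorem:positive} applies. Part (2) holds because $\pi_1(SN) = \pi_1(N)$ is infinite. The distribution $\mbD_N$ has root type $[2,2]$ (Example \ref{example:hyperbolic}), so (3) follows from Theorems \ref{theorem:positive}--\ref{theorem:negative}.
\end{proof}

Three questions remain open. We do not classify the flat distributions on closed manifolds that admit almost Einstein scales. We do not know whether root type $[3,1]$ can occur in Theorem \ref{theorem:null} when $\sigma$ has zeros. And Theorem \ref{theorem:negative} reduces the negative case to a problem about indefinite K\"ahler--Einstein metrics, which we do not solve; for compact complex surfaces that problem was studied by Petean \cite{Petean}.

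The proofs combine two mechanisms. In the Einstein scale, the invariants of $A$ are constant along the Reeb flow and vanish on the zero locus of $\sigma$. Where they are nonzero the flow is therefore recurrent, and this constrains the derivative of $A$. Recurrence gives too little when $A$ has a noncompact stabiliser or all of its invariants vanish. In those cases $A$ has a real multiple root, and the expansion of the corresponding null congruence satisfies a Riccati equation that yields a maximum principle.

Several of these ideas have precedents. The use of recurrence to constrain curvature goes back to Zimmer \cite{Zimmer} and Gromov \cite{Gromov}. Lemma \ref{lemma:Sachs}(1) is a form of the Goldberg--Sachs theorem and the Sachs equations \cite{PenroseRindler}. The exactness argument in Proposition \ref{proposition:double} is of the kind used by Benoist and Labourie \cite{BenoistLabourie}. The closest analogue of Theorem \ref{theorem:positive} that we know is the classification of contact Anosov flows with smooth invariant distributions by Benoist, Foulon and Labourie \cite{BFL}; we neither use that result nor assume any hyperbolicity. The local models in our conclusions are not new. They belong to Cartan's families of highly symmetric distributions \cite{Cartan}, whose almost Einstein scales are discussed in \cite{SWgeometry, The, Willse}. The metrics behind Theorem \ref{theorem:examples} are continuations to indefinite signature of those of Gauntlett, Martelli, Sparks and Waldram \cite{GMSW}, doubled across conformal infinity in the manner of \cite{Gover}.

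Section \ref{section:geometry} gives structure equations that cover all three signs and describes the behaviour of certain invariants along the zero locus. Section \ref{section:roots} treats multiple roots, and Section \ref{section:recurrence} applies recurrence. Section \ref{section:Monge} derives the normal form \eqref{equation:Monge}. Section \ref{section:examples} constructs closed nonflat examples for each sign. The appendix contains the matrix computation behind the structure equations.

\section{The geometry of almost Einstein $(2,3,5)$ distributions}\label{section:geometry}

\subsection{Tractors}
We use the following facts from \cite{SWoperator}; see \cite{CapSlovak} for the general theory. The distribution $\mbD$ determines a regular, normal Cartan geometry $(\mcG \to M, \omega)$ of type $(\G_2, P)$. It is torsion-free, and the component of its curvature in $\mathfrak g_{-1}^* \otimes \mathfrak g_{-3}^* \otimes \mathfrak g_0$ is the quartic $A$. Almost Einstein scales $\sigma$ correspond bijectively to parallel sections $S$ of the standard tractor bundle. In the splitting given by a background scale,
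\[
	S = (\chi, \phi, \upsilon, \tau, \sigma), \qquad \tau = \nabla \sigma|_{\mbD}, \qquad h(S,S) = 2 \chi \sigma + 2 \tau(\phi) - \upsilon^2 ,
\]
where $h$ is the tractor metric.

Fix $\sigma \neq 0$ and rescale it so that $h(S,S) = -2\eps$ with $\eps \in \{1, 0, -1\}$. These values correspond to positive, null and negative scales. Let $Z$ be the zero locus of $\sigma$, and put $\Mo := M \setminus Z$. Since $S$ is parallel and is determined by the jet of $\sigma$, the set $\Mo$ is dense. Where $\sigma < 0$ we work with $-\sigma$. This reverses the direction of the Reeb flow there, which will not matter.

\subsection{Structure equations}
Write $\langle u, v \rangle := u^1 v^2 - u^2 v^1$ on $\bbR^2$, and let $e_1, e_2$ be the standard basis. We identify a binary form $\Psi$ with its polarisation, and denote by $\Psi_j$ its value when $j$ arguments are $e_2$ and the others are $e_1$.

\begin{proposition}\label{proposition:structure}
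Over $\Mo$, the bundle $\mcG$ reduces to a principal $\SL(2,\bbR)$-bundle $\mcB$, the bundle of frames of $\mbD$ that are unimodular for a fixed multiple of $\sigma$. On $\mcB$ there is an equivariant coframe consisting of semibasic $\bbR^2$-valued forms $\alpha, \beta$, a basic form $\theta$ and a connection
$\Gamma = \left(\begin{smallmatrix} \gamma & \mu \\ \nu & -\gamma \end{smallmatrix}\right)$,
such that $\mbD = \ker \theta \cap \ker \beta$ and
\begin{equation}\label{equation:first}
	d\alpha = -\Gamma \wedge \alpha + \eps \theta \wedge \beta, \qquad
	d\beta = -\Gamma \wedge \beta + \theta \wedge \alpha, \qquad
	d\theta = \alpha^1 \wedge \alpha^2 - \eps \beta^1 \wedge \beta^2 .
\end{equation}
With $\Sigma_0 := \alpha^1 \wedge \beta^1$, $\Sigma_1 := \alpha^1 \wedge \beta^2 + \alpha^2 \wedge \beta^1$ and $\Sigma_2 := \alpha^2 \wedge \beta^2$, the curvature of $\Gamma$ is given by
\begin{equation}\label{equation:second}
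\begin{aligned}
	d\gamma + \mu \wedge \nu &= \Psi_1 \Sigma_0 + (\Psi_2 + \tfrac13 \eps) \Sigma_1 + \Psi_3 \Sigma_2 , \\
	d\mu + 2 \gamma \wedge \mu &= (\Psi_2 - \tfrac23 \eps) \Sigma_0 + \Psi_3 \Sigma_1 + \Psi_4 \Sigma_2 , \\
	d\nu - 2 \gamma \wedge \nu &= -\Psi_0 \Sigma_0 - \Psi_1 \Sigma_1 - (\Psi_2 - \tfrac23 \eps) \Sigma_2 ,
\end{aligned}
\end{equation}
where the quartic $\Psi$ is a fixed nonzero multiple of $A$. The Einstein metric is a constant multiple of $\alpha^1 \beta^2 - \alpha^2 \beta^1 - \tfrac23 \theta^2$.

Conversely, every such coframe arises from a $(2,3,5)$ distribution with a nowhere vanishing almost Einstein scale of sign $\eps$.
\end{proposition}

The proof is in the appendix. The connection $\Gamma$ is the Weyl connection of the scale $\sigma$.

Let $D$ be the exterior covariant derivative of $\Gamma$. By \eqref{equation:first}, the $\bigodot^2 \bbR^2$-valued form $(\Sigma_0, \Sigma_1, \Sigma_2)$ is $D$-closed. The Bianchi identity for \eqref{equation:second} therefore says that $\sum D\Psi(e_a, e_b, \cdot, \cdot) \wedge \alpha^a \wedge \beta^b = 0$. This means that $D\Psi$ has no $\theta$-component and that its $\alpha$- and $\beta$-components are totally symmetric. So there are binary quintics $P$ and $Q$ with
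\begin{equation}\label{equation:Bianchi}
	D\Psi_j = d\Psi_j - (4 - 2j) \Psi_j \gamma - (4 - j) \Psi_{j+1} \nu - j \Psi_{j-1} \mu
		= P_j \alpha^1 + P_{j+1} \alpha^2 + Q_j \beta^1 + Q_{j+1} \beta^2 .
\end{equation}

\subsection{The Reeb flow}
Let $\xi$ be the vector field on $\mcB$ dual to $\theta$. The structure equations give
\begin{equation}\label{equation:Lie}
	\mathcal L_\xi \alpha = \eps \beta, \qquad \mathcal L_\xi \beta = \alpha, \qquad \mathcal L_\xi \theta = 0, \qquad \mathcal L_\xi \Gamma = 0, \qquad \xi \Psi = 0 .
\end{equation}
Hence $\mathcal L_\xi D\Psi = 0$, that is,
\begin{equation}\label{equation:PQ}
	\xi P = -Q, \qquad \xi Q = -\eps P .
\end{equation}
The projection of $\xi$ preserves the Einstein metric and its volume form $\vol := \theta \wedge \alpha^1 \wedge \alpha^2 \wedge \beta^1 \wedge \beta^2$. Up to a constant, this projection is the vector field $\iota_7(\sigma)$ of \cite[\S4]{SWoperator}. That field is smooth on all of $M$, and in a background scale its components in $[\mbD,\mbD]/\mbD$ and $\mbD$ are $\sigma$ and the dual of $\tau$. By density it preserves $\mbc_{\mbD}$ and $\sigma$, and hence $Z$. So if $M$ is closed, then $\xi$ is complete on $M$, on $\Mo$ and on $\mcB$. We denote all three flows by $\Phi_t$.

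\subsection{The zero locus}
Let $I = \Psi_0 \Psi_4 - 4 \Psi_1 \Psi_3 + 3 \Psi_2^2$ and $J$ be the quadratic and cubic invariants of $\Psi$. They are functions on $\Mo$. They vanish simultaneously iff $\Psi$ is zero or has a root of multiplicity at least $3$.

We also need two differential invariants. Regard $\Psi$ as a function on the total space of $\mbD$, and let $\mcS$ be the geodesic spray of $\Gamma$ along $\mbD$. Then $\Psi^{(l)} := \mcS^l \Psi$ is a binary form of degree $l + 4$, namely the symmetrised $l$th covariant derivative of $\Psi$ along $\mbD$. For even $l$, denote its quadratic invariant by
\[
	f_l := \sum_j (-1)^j \binom{l+4}{j} \Psi^{(l)}_j \Psi^{(l)}_{l+4-j} .
\]

\begin{lemma}\label{lemma:zero-locus}
The functions $I$, $J$, $f_2$ and $f_4$ extend smoothly to $M$, and the extensions vanish on $Z$.
\end{lemma}

\begin{proof}
The invariants of $A$ are smooth sections of $\mcE[-4]$ and $\mcE[-6]$. Up to constants, $I$ and $J$ are their products with $\sigma^4$ and $\sigma^6$.

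Let $\nabla$ be the Weyl connection of a background scale, and $\nabla^\sigma$ that of $\sigma$. Along $\mbD$ they differ by a term linear in $\sigma^{-1}\tau$ \cite[Proposition 5.1.6]{CapSlovak}. So for a section $B$ of $\bigodot^k \mbD^*$ we have $\Sym \nabla^\sigma B = \Sym \nabla B + c\, \sigma^{-1} \tau B$, with a constant $c$ depending on $k$. By induction, $\Psi^{(l)} = \sigma^{-l} B_l$, where $B_l$ is smooth on $M$ and is a constant multiple of $\tau^l A$ along $Z$. The quadratic invariant $q(B_l)$ is a section of $\mcE[-4-l]$, so up to a constant
\[
	f_l = \sigma^{4-l} q(B_l) .
\]
This settles the case $l = 2$, and shows that $f_4$ is smooth.

The tractor curvature annihilates $S$. At a point of $Z$, the $\tau$-component of this identity says that the contraction of $A$ with the dual of $\tau$ is zero. Thus $\tau = 0$, or $A$ is a multiple of $\tau^4$. In both cases $B_4$ is a multiple of $\tau^8$, and so $q(B_4) = 0$.
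\end{proof}

We put
\[
	\Omega := \{ (I, J) \neq (0,0) \} \subset \Mo .
\]
If $M$ is closed, then $\Omega$ is the union of the open sets $\{|I| + |J| > c\}$, $c > 0$. Each of these is invariant under the Reeb flow and relatively compact in $\Mo$, and so has finite volume.

\section{Multiple roots of the Cartan quartic}\label{section:roots}

Let $U \subset \Mo$ be an open set on which $\Psi$ has constant root type $[4]$, $[3,1]$ or $[2,2]$, with real roots in the last case. Choose on $U$ a smooth field of root lines of multiplicity $k = 4$, $3$ or $2$, respectively. Let $\mcB' \subset \mcB$ consist of the frames whose first vector spans this line. On $\mcB'$ we have $\Psi_j = 0$ for $j < k$ and $\psi := \Psi_k \neq 0$, and the forms $\alpha, \beta, \theta, \gamma, \mu$ are a coframe.

\begin{lemma}\label{lemma:Sachs}
The following hold on $\mcB'$.
\begin{enumerate}
\item There are functions $m, n$ such that $\nu = m \alpha^2 + n \beta^2$. With $\varpi := m \alpha^1 + n \beta^1$, we have, modulo $\alpha^2$ and $\beta^2$,
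\[
	d\psi \equiv \psi \big( (4 - 2k) \gamma - (5 - k) \varpi \big), \qquad
	dm \equiv m \gamma - n \theta - m \varpi, \qquad
	dn \equiv n \gamma - \eps m \theta - n \varpi .
\]
\item If $m$ vanishes identically, then $\nu = 0$ and $\Psi_2 = \tfrac23 \eps$.
\item Each $\Psi^{(l)}$ is divisible by $(v^2)^k$. For $l = 2k - 4$ we have $f_l = c\, (\psi m^l)^2$, where $c$ is a nonzero constant.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j \leq k - 2$, equation \eqref{equation:Bianchi} gives $P_0 = \cdots = P_{k-1} = 0$, and likewise for $Q$. For $j = k - 1$ it then reads
\[
	-(5 - k) \psi \nu = P_k \alpha^2 + Q_k \beta^2 .
\]
So $\nu$ has the stated form, with $P_k = -(5-k) \psi m$ and $Q_k = -(5-k) \psi n$. The case $j = k$ gives the formula for $d\psi$. Substituting $\nu$ in the last equation of \eqref{equation:second} and using \eqref{equation:first}, we get
\[
	(dm - m\gamma + n\theta + m\varpi) \wedge \alpha^2 + (dn - n\gamma + \eps m \theta + n\varpi) \wedge \beta^2 = -(\Psi_2 - \tfrac23 \eps)\, \alpha^2 \wedge \beta^2 ,
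\]
and the other two formulae follow.

(2) If $m \equiv 0$, the $\theta$-component of the formula for $dm$ gives $n = 0$. The last display then gives $\Psi_2 = \tfrac23 \eps$.

(3) Write points of $\mbD$ as pairs consisting of a frame in $\mcB'$ and a vector $v \in \bbR^2$. The spray $\mcS$ lifts to the vector field on $\mcB' \times \bbR^2$ on which $\alpha = v$, $\beta = \theta = \gamma = \mu = 0$ and $dv = -\Gamma v$. On this field $\nu = m v^2$, so
\[
	\mcS v^1 = 0, \qquad \mcS v^2 = -m v^1 v^2 .
\]
Thus $\mcS$ preserves divisibility by each power of $v^2$. By (1), modulo $v^2$ we have $\mcS \psi \equiv -(5-k) m v^1 \psi$ and $\mcS m \equiv -m^2 v^1$. Modulo $(v^2)^{k+1}$ we have $\Psi \equiv \binom{4}{k} \psi (v^1)^{4-k} (v^2)^k$, so $\mcS \Psi \equiv -5 m v^1 \Psi$. By induction,
\[
	\Psi^{(l)} \equiv (-1)^l \tfrac{(l+4)!}{4!} (m v^1)^l \Psi \mod (v^2)^{k+1} .
\]
For $l = 2k - 4$, the form $\Psi^{(l)}$ has degree $2k$ and is divisible by $(v^2)^k$. So only its middle coefficient contributes to $f_l$.
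\end{proof}

Let $E$ and $E'$ be the vector fields on $\mcB'$ dual to $\alpha^1$ and $\beta^1$. By Lemma \ref{lemma:Sachs}(1),
\begin{equation}\label{equation:Riccati}
	E\psi = -(5-k) m \psi, \qquad E m = -m^2, \qquad E'\psi = -(5-k) n \psi, \qquad E' n = -n^2 .
\end{equation}
The integral curves of $E$ need not be complete, so the Riccati equation alone does not force $m = 0$. We use it at a maximum instead.

\begin{proposition}\label{proposition:triple}
Suppose that $M$ is closed and $\Omega = \emptyset$. Let $U_3$ and $U_4$ be the subsets of $\Mo$ where the root type is $[3,1]$ and $[4]$. Then $\nu = 0$ over $U_3$. If $U_3 = \emptyset$, then $\nu = 0$ over $U_4$. If $\eps \neq 0$, then $\mbD$ is flat.
\end{proposition}

\begin{proof}
Take $k = 3$, or take $k = 4$ in the case $U_3 = \emptyset$. In either case $U_k$ is open. Put $l := 2k - 4 > 0$ and $f := f_l$.

We first note that $f = 0$ outside the closure of $U_k$. This is clear for $k = 4$. For $k = 3$, a dense subset of the complement of $\overline{U_3}$ is covered by open sets on which $\Psi = 0$ or the root type is $[4]$. On the latter, the sextic $\Psi^{(2)}$ has a quadruple root by Lemma \ref{lemma:Sachs}(3), so $f = 0$.

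Suppose that $f \not\equiv 0$. By Lemma \ref{lemma:zero-locus}, $|f|$ attains a positive maximum at some $x \in \Mo$, and $x \in \overline{U_k}$. Choose $x_i \in U_k$ converging to $x$, and frames $b_i \in \mcB'$ over $x_i$ that lie in a compact subset of $\mcB$. This is possible because $\SO(2)$ acts transitively on lines. By Lemma \ref{lemma:Sachs}(3) and \eqref{equation:Riccati},
\[
	E f = -2(k+1) m f .
\]
The projections of the vectors $E(b_i)$ are bounded and $df_x = 0$, so $m(b_i) \to 0$. The values $\psi(b_i)$ are bounded, so $f(x_i) = c\,(\psi m^l)^2(b_i) \to 0$. This contradicts $f(x) \neq 0$.

Therefore $f \equiv 0$, and $m \equiv 0$ over $U_k$. By Lemma \ref{lemma:Sachs}(2), $\nu = 0$ and $\tfrac23 \eps = \Psi_2 = 0$ over $U_k$. If $\eps \neq 0$, we conclude first that $U_3 = \emptyset$ and then that $U_4 = \emptyset$. So $A$ vanishes on the dense set $\Mo$.
\end{proof}

\begin{proposition}\label{proposition:double}
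Suppose that $M$ is closed and that $\Psi$ has two real double roots at every point of $\Omega$. Then $\Omega = \emptyset$.
\end{proposition}

\begin{proof}
Suppose not. On $\Omega$ we have $I = 3\psi^2 > 0$, so the set $K$ on which $I$ attains its maximum is a nonempty compact subset of $\Omega$.

Near a point of $K$, each of the two roots gives a pair of line fields on $M$, spanned by the projections of $E$ and $E'$. Together with $\xi$, these four line fields span $TM$. Over a point of $K$ we have $m = n = 0$, by \eqref{equation:Riccati}. By \eqref{equation:Riccati} again, $m$ remains zero and $\psi$ remains constant along the integral curve of $E$. The same holds for $n$ and $\psi$ along that of $E'$. Also $\xi I = 0$. So $K$ contains the local integral curves of all five line fields through each of its points. It follows that $K$ is open, and so $K = M$.

Thus $Z = \emptyset$, the function $\psi$ is constant, and $m \equiv 0$ for both roots. Lemma \ref{lemma:Sachs}(2) gives $\psi = \tfrac23 \eps$, so $\eps \neq 0$. On the bundle of frames whose two vectors span the two roots, $\mu = \nu = 0$, and \eqref{equation:second} reduces to $d\gamma = \eps \Sigma_1$. The structure group of this bundle has identity component $\bbR_{>0}$, so it has a section over a finite cover of $M$. Pull back by this section. Since $d\theta \wedge \Sigma_1 = 0$,
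\[
	d(\gamma \wedge \theta \wedge \Sigma_1) = \eps\, \theta \wedge \Sigma_1 \wedge \Sigma_1 = 2 \eps \vol .
\]
This contradicts Stokes' theorem.
\end{proof}

\section{Recurrence of the Reeb flow}\label{section:recurrence}

In this section $M$ is closed. A real binary quartic has noncompact stabiliser in $\SL(2,\bbR)$ iff it is zero, has a quadruple root, or has two real double roots. These quartics form a closed set. So the set
\[
	C := \{ x \in \Mo : \Psi \textrm{ has compact stabiliser at } x \}
\]
is open, and it is invariant under the flow. Propositions \ref{proposition:triple} and \ref{proposition:double} give the following.

\begin{corollary}\label{corollary:nonempty}
If $\Omega \neq \emptyset$, then $\Omega \cap C \neq \emptyset$. In particular this is so whenever $\eps \neq 0$ and $\mbD$ is not flat.
\end{corollary}

\begin{lemma}\label{lemma:recurrence}
Let $U \subset C$ be a union of invariant open sets of finite volume, for instance $U = \Omega \cap C$. For $x$ in a dense subset of $U$ and any frame $b \in \mcB$ over $x$, there are sequences $t_i \to +\infty$ and $t_i \to -\infty$ along which $\Phi_{t_i}(b)$ stays in a compact subset of $\mcB$.
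\end{lemma}

\begin{proof}
By the Poincar\'e recurrence theorem, for almost every $x \in U$ there are such sequences with $\Phi_{t_i}(x) \to x$. Write $\Phi_{t_i}(b) = b_i g_i$, with $b_i \to b$ and $g_i \in \SL(2,\bbR)$. Since $\Psi$ is constant along the flow, $g_i \cdot \Psi(b) = \Psi(b_i) \to \Psi(b)$. Orbits of real algebraic groups are locally closed, so the orbit of $\Psi(b)$ is homeomorphic to the quotient of $\SL(2,\bbR)$ by the stabiliser. The stabiliser is compact, so the $g_i$ are bounded.
\end{proof}

\subsection{Positive scales}

\begin{proof}[Proof of Theorem \ref{theorem:positive}]
Example \ref{example:hyperbolic} shows that $\mbD_N$ is nonflat and has a positive almost Einstein scale. Conversely, suppose that $\eps = 1$ and that $\mbD$ is not flat. By Corollary \ref{corollary:nonempty}, the set $\Omega \cap C$ has a connected component $W$.

By \eqref{equation:PQ}, $(P \mp Q)(\Phi_t b) = e^{\pm t} (P \mp Q)(b)$. Lemma \ref{lemma:recurrence} therefore gives $P = Q = 0$ over a dense subset of $W$, and hence $D\Psi = 0$ over $W$. So the frames in which $\Psi$ has a fixed value form a subbundle $\mcB''$ over $W$, on which $\Gamma$ takes values in the Lie algebra of the stabiliser of that value.

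This Lie algebra is not zero, because the coefficients $\Psi_2 + \tfrac13$ and $\Psi_2 - \tfrac23$ in \eqref{equation:second} cannot both vanish. We may thus assume that the stabiliser is $\SO(2)$ and that $\Psi(v) = c\,((v^1)^2 + (v^2)^2)^2$. Then $\gamma = 0$ and $\nu = -\mu$ on $\mcB''$. The first equation in \eqref{equation:second} gives $c = -1$, and the second becomes
\begin{equation}\label{equation:hyperbolic}
	d\mu = -\Sigma_0 - \Sigma_2 .
\end{equation}

The orbit of this quartic is closed, and $I$ is a nonzero constant on it. By Lemma \ref{lemma:zero-locus}, the closure of $W$ lies in $\Omega \cap C$. So $W = M$, and $\sigma$ has no zeros.

Now $\mcB''$ is a compact connected principal $\SO(2)$-bundle over $M$, with a coframe $\alpha, \beta, \theta, \mu$ satisfying \eqref{equation:first} and \eqref{equation:hyperbolic}. By Example \ref{example:hyperbolic}, these are the structure equations of the oriented orthonormal frame bundle $\PSL(2,\bbC)$ of hyperbolic space $H^3$, and the field dual to $\mu$ generates the rotations about the first frame vector. A compact connected manifold with such a coframe is $\tilde\Lambda \backslash \SL(2,\bbC)$ for a cocompact lattice $\tilde\Lambda$.

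The rotation through $2\pi$ lifts to $-1 \in \SL(2,\bbC)$ and acts trivially on $\mcB''$, so $-1 \in \tilde\Lambda$. Thus $\mcB'' = \Lambda \backslash \PSL(2,\bbC)$ for a cocompact lattice $\Lambda$. Every element of finite order in $\PSL(2,\bbC)$ is conjugate into $\SO(2)$, and $\SO(2)$ acts freely on $\mcB''$. So $\Lambda$ is torsion-free, and $N := \Lambda \backslash H^3$ is a closed oriented hyperbolic manifold. We obtain $M = \mcB''/\SO(2) = SN$. By Example \ref{example:hyperbolic}, $\mbD = \mbD_N$ and $\xi$ generates the geodesic flow.
\end{proof}

\subsection{Null scales}

\begin{lemma}\label{lemma:Hessian}
If $\eps = 0$ and $Q = 0$ over an open set, then at each point of that set $\Psi$ is a multiple of a fourth power.
\end{lemma}

\begin{proof}
For $u \in \bbR^2$, let $E_u$ and $E'_u$ be the vector fields on $\mcB$ on which $\alpha = u$ and $\beta = u$, respectively, and all other coframe elements vanish. Define $R(u,w) \in \mathfrak{sl}(2,\bbR)$ by $\langle R(u,w) v, v' \rangle = \Psi(u,w,v,v')$. By the structure equations, $[E'_w, E_u]$ is the fundamental vector field generated by $R(u,w)$. Since $E'_w \Psi = 0$, we get
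\[
	E'_w \big( P(u, v_1, v_2, v_3, v_4) \big) = -\big( R(u,w) \cdot \Psi \big)(v_1, v_2, v_3, v_4) .
\]
The left side is symmetric in $u, v_1, \ldots, v_4$, and the right side is symmetric in $u, w$. So both sides are symmetric in all six arguments. When $w = v_1 = \cdots = v_4 = v$, the right side is
\[
	4 \langle R(v,v) v, R(v,v) u \rangle = 4 \langle v, u \rangle \det R(v,v) .
\]
This vanishes for $u = v$, so the symmetric tensor is zero, and hence $\det R(v,v) = 0$ for all $v$. But $\det R(v,v)$ is a constant multiple of the Hessian of $\Psi$, and a binary form with zero Hessian is a multiple of a power of a linear form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:null}(1)]
By \eqref{equation:PQ}, $P(\Phi_t b) = P(b) - t Q(b)$. So $Q = 0$ over any set $U$ as in Lemma \ref{lemma:recurrence}. By Lemma \ref{lemma:Hessian}, $\Psi$ has noncompact stabiliser on $U$, and so $U = \emptyset$. In particular $\Omega \cap C = \emptyset$, and Corollary \ref{corollary:nonempty} gives $\Omega = \emptyset$. The two invariants of $A$ thus vanish on $\Mo$, and by density on $M$.
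\end{proof}

\subsection{Negative scales}

\begin{proof}[Proof of Theorem \ref{theorem:negative}]
By Corollary \ref{corollary:nonempty}, $\Omega \cap C \neq \emptyset$, which proves the first claim. By Lemma \ref{lemma:recurrence}, there are a frame $b$ over a point $x \in \Mo$ and times $t_i \to \infty$ such that $\Phi_{t_i}(b)$ converges in $\mcB$. By \eqref{equation:Lie}, the flow acts on the pair $(\alpha, \beta)$ by rotations. So after passing to a subsequence, the $1$-jets at $x$ of the diffeomorphisms $\Phi_{t_i}$ of $M$ converge to an invertible $1$-jet with target in $\Mo$. These diffeomorphisms are isometries of the Einstein metric, so their $2$-jets at $x$ converge as well.

The conformal group is a Lie group, and each of its orbit maps into the conformal Cartan bundle is a closed embedding \cite[Chapter I, Theorem 3.2]{Kobayashi}. Hence $\Phi_{t_i}$ converges in the conformal group. A one-parameter subgroup of a Lie group that is not proper is relatively compact. So the closure $T$ of the Reeb flow is a torus.

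The field $\xi$ has no zeros on $M$. Indeed, at a zero we would have $\sigma = 0$ and $\tau = 0$, so $h(S,S) = -\upsilon^2 \leq 0$, whereas $h(S,S) = 2$. Thus any element of the Lie algebra of $T$ that is close to $\xi$ and generates a circle gives a locally free circle action.

By \eqref{equation:Lie}, the family of distributions $\Phi_t^* \mbD$ is periodic in $t$. So the stabiliser of $\mbD$ in $T$ has codimension $1$. If $\dim T \geq 2$, this stabiliser contains a circle. If $\dim T = 1$, the flow is periodic and $\Mo / T$ is an orbifold. It is K\"ahler--Einstein of signature $(2,2)$ by \cite[Theorem D$_-$]{SWgeometry}.
\end{proof}

\section{Monge normal form}\label{section:Monge}

The distribution $\mbD_F$ of a Monge equation $z' = F(x,y,y',y'',z)$ is the common kernel of $dy - p\,dx$, $dp - q\,dx$ and $dz - F\,dx$ in the space with coordinates $(x,y,p,q,z)$.

\begin{proof}[Proof of Theorem \ref{theorem:null}(2)]
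Since $\sigma$ has no zeros, $M$ has finite volume. The proof of part (1) thus applies with $U = C$, and gives $C = \emptyset$. Together with part (1), this shows that the root type is $[4]$ on the invariant open set $U_4 = \{A \neq 0\}$. By Proposition \ref{proposition:triple}, $\nu = 0$ on the bundle $\mcB'$ over $U_4$. By the proof of Lemma \ref{lemma:Sachs}(1), only the components $P_5$ and $Q_5$ of $P$ and $Q$ can be nonzero.

Consider the frames in $\mcB'$ with $\psi = \pm 1$. They form a flow-invariant subbundle whose structure group is generated by $-1$ and the unipotent elements fixing $e_1$. On this subbundle $|P_5|$ is constant along the fibres, so it is a continuous function on $U_4$. Along the flow it equals $|P_5 - t Q_5|$. Almost every point of $U_4$ is recurrent, so $Q_5 = 0$.

By \eqref{equation:second}, $d\gamma = 0$ on $\mcB'$. On an integral manifold of $\gamma = 0$, the forms $\alpha, \beta, \theta, \mu$ are a coframe, and \eqref{equation:first}--\eqref{equation:Bianchi} become
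\begin{equation}\label{equation:plane-wave}
\begin{gathered}
	d\alpha^2 = 0, \qquad d\beta^2 = \theta \wedge \alpha^2, \qquad d\theta = \alpha^1 \wedge \alpha^2, \qquad d\alpha^1 = -\mu \wedge \alpha^2, \\
	d\mu = \psi\, \alpha^2 \wedge \beta^2, \qquad d\beta^1 = -\mu \wedge \beta^2 + \theta \wedge \alpha^1, \qquad d\psi = P_5\, \alpha^2 .
\end{gathered}
\end{equation}
Locally $\alpha^2 = dx$, and $\psi = -f(x)$ for some function $f$. On $\bbR^6$, with coordinates $(x,y,p,q,z,r)$, the forms
\begin{gather*}
	\alpha^2 = dx, \qquad \beta^2 = dy - p\,dx, \qquad \theta = q\,dx - dp, \qquad \alpha^1 = dq - r\,dx, \qquad \mu = dr + f y\,dx, \\
	\beta^1 = -\tfrac12 \big( dz - (q^2 + f y^2)\,dx \big) - q\,\theta - r\,\beta^2
\end{gather*}
also satisfy \eqref{equation:plane-wave} with $\psi = -f(x)$.

In the product of the two $6$-manifolds, consider the hypersurface on which the two functions $x$ agree. There the differences of the two coframes form a Frobenius system, whose leaves are the graphs of local equivalences of the coframes. Such an equivalence carries the fibres of the projection to $M$ to the integral curves of $\partial_r$. It therefore descends to an isomorphism of $\mbD$ with $\mbD_F$, where $F = q^2 + f(x) y^2$. Finally, the formulae for $\Theta_0$ in \cite[\S5]{SWoperator} show that the functions $1$ and $x$ are almost Einstein scales of $\mbD_F$.
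\end{proof}

The coframe above also shows that $\mbD_F$, with $F = q^2 + f(x) y^2$, has root type $[4]$ where $f \neq 0$, and that $A = 0$ where $f = 0$.

\section{Examples}\label{section:examples}

\begin{example}[Curves of unit torsion]\label{example:hyperbolic}
Let $N$ be an oriented $3$-manifold of curvature $-1$. Its bundle of oriented orthonormal frames $(v, v_1, v_2)$ is a principal $\SO(2)$-bundle over $SN$. Let $\eta^0$ and $\eta = (\eta^1, \eta^2)$ be the tautological forms. Let $\lambda = (\lambda^1, \lambda^2)$ be the components of $\nabla v$, and put $\rho := \langle v_1, \nabla v_2 \rangle$ and $\Gamma := \left(\begin{smallmatrix} 0 & \rho \\ -\rho & 0 \end{smallmatrix}\right)$. The Riemannian structure equations are
\begin{gather*}
	d\eta^0 = \lambda^1 \wedge \eta^1 + \lambda^2 \wedge \eta^2, \qquad d\rho = \lambda^1 \wedge \lambda^2 - \eta^1 \wedge \eta^2, \\
	d\eta = -\Gamma \wedge \eta + \eta^0 \wedge \lambda, \qquad d\lambda = -\Gamma \wedge \lambda + \eta^0 \wedge \eta .
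\end{gather*}
With $\bbJ := \left(\begin{smallmatrix} 0 & -1 \\ 1 & 0 \end{smallmatrix}\right)$, the invertible substitution
\[
	\theta = \eta^0, \qquad \alpha = \tfrac{1}{\sqrt2} (\eta - \bbJ \lambda), \qquad \beta = \tfrac{1}{\sqrt2} (\lambda - \bbJ \eta), \qquad \mu = \rho
\]
transforms these equations into \eqref{equation:first}, with $\eps = 1$, and \eqref{equation:hyperbolic}. So \eqref{equation:second} holds with $\Psi(v) = -((v^1)^2 + (v^2)^2)^2$. The equations $\theta = \beta = 0$ are \eqref{equation:unit-torsion}, and $\xi$ is the geodesic vector field. By Proposition \ref{proposition:structure}, $\mbD_N$ is a $(2,3,5)$ distribution of root type $[2,2]$ with a positive almost Einstein scale.
\end{example}

\begin{example}[Null scales]
Closed nonflat examples exist both with and without zeros. Let $\sigma(x)$ be a $2\pi$-periodic function such that $b := \sigma''/\sigma$ is smooth and not identically zero. Put $F := q^2 + 10\, b(x) p^2$. By the formulae in \cite[\S5]{SWoperator}, $\sigma$ is an almost Einstein scale of $\mbD_F$.

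Where $\sigma \neq 0$, the Laguerre--Forsyth substitution $\tilde x = \int \sigma^{-2} dx$, $y = \sigma^3 \tilde y$, together with a shift of $z$, brings the Monge equation to the form \eqref{equation:Monge} with $f = \sigma^8 (3b'' - 9b^2)$. The integral of $3b'' - 9b^2$ over a period is negative. So $\mbD_F$ is not flat, and its root type is $[4]$ wherever $A \neq 0$.

For each solution $y_0$ of $y_0''' = 10\, b\, y_0'$ and each constant $z_0$, the map
\[
	(x,y,p,q,z) \mapsto \big( x,\ y + y_0,\ p + y_0',\ q + y_0'',\ z + y_0''(2p + y_0') + z_0 \big)
\]
preserves $\mbD_F$ and $\sigma$. These maps form a group $H$, isomorphic to the product of $\bbR$ and the Heisenberg group, which acts simply transitively on each level set of $x$. Suppose that the rotation angle of Hill's equation $u'' = 10\, b\, u$ over one period is a rational, nonintegral multiple of $\pi$. Then some translation $x \mapsto x + 2\pi j$, $j > 0$, commutes with $H$. The quotient of $\bbR^5$ by this translation and a lattice in $H$ is closed, and $\mbD_F$ and $\sigma$ descend to it. By Theorems \ref{theorem:positive} and \ref{theorem:negative}, the scale is null.

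The rotation angle depends continuously on $b$. It is $0$ for $\sigma = 1$. By Sturm comparison, it is at least $\pi$ for a positive $\sigma$ that equals $\cos x$ on $[-\tfrac32, \tfrac32]$. Interpolating linearly gives a positive $\sigma$ with angle $\pi/2$.

For $\sigma = \sin x$ the angle is $2\pi\sqrt{10}$. Adding a small multiple of a bump function $\delta \geq 0$ supported in $(0,\pi)$ changes $\int b$ at the rate $2 \int \delta / \sin^3 x > 0$. It therefore changes the angle, and we obtain examples in which $\sigma$ has zeros.
\end{example}

\subsection{Negative scales on $S^2 \times S^3$}
Closed examples without zeros are obtained by rolling a unit sphere on a closed hyperbolic surface; the local model is described in \cite{SWgeometry, SWoperator}. We now construct simply connected examples, in which the scale changes sign.

\begin{proof}[Proof of Theorem \ref{theorem:examples}]
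Let $\vartheta_1, \vartheta_2, \vartheta_3$ be left-invariant forms on $\SU(2)$ with $d\vartheta_3 = -\vartheta_1 \wedge \vartheta_2$, and cyclically. With $\Delta(r) := 6r - 4r^2 + 2c/r$, put
\[
	G := \frac r6 (\vartheta_1^2 + \vartheta_2^2) + \frac{dr^2}{\Delta} + \frac{\Delta}{36} \vartheta_3^2 + \frac19 (d\zeta - r \vartheta_3)^2 .
\]
This is the local Sasaki--Einstein metric of \cite{GMSW}, whose variables $y$ and $a$ are $1 - r$ and $1 + c$. The Sasaki--Einstein equations hold wherever $r \Delta \neq 0$. Beyond the largest root of $\Delta$ we have $\Delta < 0$, so there $G$ has three positive and two negative directions.

Put $r = s^{-2}$, $p(s) := 2 - 3s^2 - c s^6$ and $k(s) := 1 + \tfrac13 c s^4$. Substituting gives
\[
	\bar G := 6 s^2 G = \vartheta_1^2 + \vartheta_2^2 + k \Big( \vartheta_3 - \frac{2}{3k}\, d\zeta \Big)^2 - \Big( \frac{12\, ds^2}{p} + \frac{2p}{9k}\, d\zeta^2 \Big) ,
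\]
which is analytic and nondegenerate across $s = 0$.

For $c > -1$, the even polynomial $p$ has a simple first positive root $s_0 < 1$, and $k > 0$ on $[-s_0, s_0]$. Translate $\SU(2)$ on the right along the one-parameter subgroup dual to $\vartheta_3$, by a suitable multiple of $\zeta$. This replaces the third term of $\bar G$ by
\[
	k \Big( \vartheta_3 + \frac23 \Big( \frac{1}{k(s_0)} - \frac1k \Big) d\zeta \Big)^2 .
\]
Choose the period of $\zeta$ so that the metric $12\,ds^2/p + (2p/9k)\,d\zeta^2$ closes up analytically at $s = s_0$. By symmetry it also closes up at $s = -s_0$, and we obtain an analytic Riemannian metric on $S^2$. The function $s$ is analytic on this sphere. So is the form $(1/k(s_0) - 1/k)\,d\zeta$, because its coefficient vanishes at both poles. Hence $-\bar G$ is an analytic metric of signature $(2,3)$ on $S^2 \times S^3$.

By the converse to Theorem D$_-$ in \cite{SWgeometry}, a Sasaki--Einstein metric $G$ of this signature determines locally a $(2,3,5)$ distribution with conformal structure $[-G]$, for which $-G$ corresponds to a negative almost Einstein scale. So on some open set, the conformal tractor bundle of $[-\bar G]$ has a parallel $\G_2$-structure and a parallel spacelike section whose scale is $s$. The tractor connection is analytic and $S^2 \times S^3$ is simply connected, so both extend to global parallel objects. By \cite{HammerlSagerschnig}, the first determines an analytic $(2,3,5)$ distribution $\mbD_c$ that induces $[-\bar G]$. The second shows that $s$ is a negative almost Einstein scale of $\mbD_c$. Its zero locus is $S^1 \times S^3$.

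For $c = 0$, the metric $\bar G$ is the difference of the round metrics of radius $2$ on $S^3$ and $S^2$, and this is the flat model. Conversely, if $\mbD_c$ is flat, then the Einstein metric $G$ has constant curvature. Its transverse K\"ahler metric, the sum of the first three terms of $G$, then has constant holomorphic sectional curvature. The fibres of the projection of this metric to the sphere with metric $\vartheta_1^2 + \vartheta_2^2$ are totally geodesic complex curves, and their curvature is $-\tfrac12 \Delta'' = 4 - 2c/r^3$. So $c = 0$.
\end{proof}

\appendix
\section{Proof of Proposition \ref{proposition:structure}}

We use the matrix representation of $\mathfrak g_2$ in the appendix of \cite{SWoperator}, and the matrix $\bbJ$ of Example \ref{example:hyperbolic}. Regard $S$ as an equivariant function on $\mcG$. Where $\sigma > 0$, the group $G_0$ can be used to make $\sigma = 1$, and then $\mathfrak g_1$, $\mathfrak g_2$ and $\mathfrak g_3$ can be used in turn to remove $\tau$, $\upsilon$ and $\phi$. So the frames in which $S = (-\eps, 0, 0, 0, 1)$ form a subbundle $\mcB$, with structure group $\SL(2,\bbR)$.

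Since $S$ is parallel, $\omega \cdot S = 0$ on $\mcB$. This says that
\[
	\omega|_{\mcB} =
	\begin{pmatrix}
		0 & -\eps Y & \eps r & -\eps X^\top & 0 \\
		X & \Gamma & -\sqrt2\, \eps \bbJ Y^\top & \frac{\eps}{\sqrt2} r \bbJ & \eps X \\
		r & -\sqrt2 X^\top \bbJ & 0 & \sqrt2\, \eps Y \bbJ & \eps r \\
		Y^\top & -\frac{1}{\sqrt2} r \bbJ & \sqrt2\, \bbJ X & -\Gamma^\top & \eps Y^\top \\
		0 & -Y & r & -X^\top & 0
	\end{pmatrix},
	\qquad \operatorname{tr} \Gamma = 0 .
\]
Put $\alpha := \sqrt6\, X$, $\beta := \sqrt6\, \bbJ Y^\top$ and $\theta := -\tfrac{3}{\sqrt2} r$. The Einstein metric is $2YX - r^2$, which is the stated expression up to a factor of $\tfrac13$.

The curvature $d\omega + \omega \wedge \omega$ takes values in $\mathfrak p$ and annihilates $S$, so it takes values in $\mathfrak{sl}(2,\bbR)$. The vanishing of its first column gives \eqref{equation:first}. Its $(2,2)$ block $\kappa$ is given by
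\begin{equation}\label{equation:kappa}
	\kappa v = (d\Gamma + \Gamma \wedge \Gamma) v + \tfrac13 \eps \big( \alpha \wedge \langle \beta, v \rangle - \beta \wedge \langle \alpha, v \rangle \big), \qquad v \in \bbR^2 .
\end{equation}
Differentiating the first two equations in \eqref{equation:first} gives $\kappa \wedge \alpha = \kappa \wedge \beta = 0$. Comparing types shows that $\kappa$ has no terms involving $\theta$, $\alpha^1 \wedge \alpha^2$ or $\beta^1 \wedge \beta^2$. Thus
\[
	\langle \kappa v, w \rangle = \sum_{a,b} \Psi(e_a, e_b, v, w)\, \alpha^a \wedge \beta^b
\]
for a tensor $\Psi$ that is symmetric in its last two arguments. The two identities say that $\Psi$ is also symmetric in its first and third arguments, and in its second and third. So $\Psi$ is totally symmetric. It is the component of the curvature in $\mathfrak g_{-1}^* \otimes \mathfrak g_{-3}^* \otimes \mathfrak g_0$, and hence a fixed multiple of $A$. Writing out \eqref{equation:kappa} gives \eqref{equation:second}.

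Conversely, given a coframe satisfying \eqref{equation:first} and \eqref{equation:second}, the matrix above extends to a Cartan connection on $\mcB \times_{\SL(2,\bbR)} P$. Along $\mcB$ its curvature is the totally symmetric tensor $\Psi$, which lies in the harmonic curvature module \cite[\S1]{SWoperator}. So the connection is regular and normal. The tractor $S = (-\eps, 0, 0, 0, 1)$ is parallel for it, and the corresponding scale vanishes nowhere. \qed

\end{document}
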